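\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, parskip}
\usepackage[letterpaper, margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\rKO}{\widetilde{KO}}
\DeclareMathOperator{\ch}{ch}

\title{The optimal codimension of embeddings in spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen's immersion theorem implies that every closed orientable $n$--manifold is spin$^{k}$ for $k=n-\alpha(n)$, where $\alpha(n)$ is the number of ones in the binary expansion of $n$. We show that this is optimal for every $n\equiv 1 \bmod 4$, and within one of optimal in all other dimensions, except possibly for finitely many multiples of four. If non-orientable manifolds are allowed, then $n-\alpha(n)$ is also the optimal codimension for embeddings in spin manifolds when $n$ is a large multiple of four which is not a power of two. In addition, we show that all orientable manifolds of dimension at most 7, compact or not, are spin$^h$.
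\end{abstract}

\maketitle

\section{Introduction}

A manifold which immerses in Euclidean space with codimension $k$ embeds in a spin manifold with the same codimension, namely in the total space of the normal bundle. One might expect that a much smaller codimension suffices if any spin manifold may be used. After all, codimension one is enough to embed in an orientable manifold, and $\RP^n$ embeds in a spin projective space with codimension at most three.

An orientable manifold $M$ embeds in a spin manifold with codimension $k$ if and only if it is \emph{spin$^k$}, that is, it carries an orientable rank $k$ vector bundle $E$ with $w_2(E)=w_2(M)$ \cite[Proposition 3.2]{AM}. The cases $k=1,2,3$ are spin, spin$^c$ and spin$^h$. Albanese and Milivojevi\'c proved that no single $k$ works for all manifolds \cite[Theorem 1.6]{AM}. This leads to the following:

\begin{question}\label{Q}
What is the least integer $s^+(n)$ such that every closed orientable $n$--manifold embeds in a spin manifold with codimension $s^+(n)$? What is the corresponding integer $s(n)$ for all closed $n$--manifolds?
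\end{question}

Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. As noted by Artacho and Lawn \cite[Section 2]{AL}, Cohen's immersion theorem \cite{Cohen} gives the upper bound $n-\alpha(n)$. In the other direction, the examples constructed for large $k$ in \cite{AM} have dimension $n$ a power of two, and the argument there applies only to $k<n/4$. We know of no better general lower bound in the literature. Our main result (Theorem \ref{main}) is that Cohen's bound is attained.

\begin{theorem}\label{A}
For every $n\equiv 1 \bmod 4$ with $n\geq5$, there is a closed simply connected $n$--manifold which is not spin$^k$ for any $k<n-\alpha(n)$. Hence $s^+(n)=s(n)=n-\alpha(n)$.
\end{theorem}

In the other residue classes we come within one of the answer (Corollary \ref{twothree} and Theorem \ref{four}):

\begin{theorem}\label{B}
If $n\equiv 2,3 \bmod 4$, or if $n\equiv0\bmod 4$ and $n\geq 2^{18}$, then
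$$n-\alpha(n)-1\leq s^+(n)\leq s(n)\leq n-\alpha(n).$$
\end{theorem}

Massey and Peterson \cite{MP}, Papastavridis \cite{Pap}, and Davis and Wilson \cite{DW} studied the dual Stiefel--Whitney classes of orientable $n$--manifolds. The largest degree in which such a class can be non-zero is $n-\alpha(n)$ if $n\equiv1 \bmod 4$, and $n-\alpha(n)-1$ otherwise; see \cite[Theorem 1.1]{DW} and \cite[Theorem 1.2]{Davis}. So our lower bounds equal those which Stiefel--Whitney classes give for immersions in Euclidean space. The difficulty is that the normal bundle may now be changed by an arbitrary spin bundle, which can cancel the dual classes. We build manifolds on which this cannot happen.

In section 2, we record the upper bound. We also remove the hypothesis on $H^5(M;\ZZ)$ which is imposed on non-compact manifolds in \cite[Theorem 1.4]{AM} (Theorem \ref{spinh}):

\begin{theorem}
Every orientable manifold of dimension $\leq 7$, compact or not, is spin$^h$.
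\end{theorem}

In section 3, we prove Theorem \ref{A} for $\alpha(n)\leq4$ with a twisted Dirac operator, in the tradition of Mayer \cite{Mayer}, B\"ar \cite{Bar} and \cite{AM}. In section 4, we construct manifolds with few spin bundles. Their normal bundles come from $\Omega^2S^3$, whose relevance to the immersion problem goes back to Mahowald, Brown and Peterson \cite{Mah, BP, Cohen}. In section 5, we combine this construction with quantitative forms of the $K$--acyclicity of $K(\ZZ_2,e)$ for $e\geq2$, which is a theorem of Anderson and Hodgkin \cite{AH}. This finishes the proofs of Theorems \ref{A} and \ref{B}. In section 6, we allow non-orientable manifolds and prove the following (Theorem \ref{nonor}):

\begin{theorem}
If $n\geq2^{18}$ is a multiple of four and not a power of two, then $s(n)=n-\alpha(n)$.
\end{theorem}

We do not decide between the two values which Theorem \ref{B} leaves for $s^+(n)$. For $n\equiv2,3 \bmod 4$, the smaller value would follow if every closed orientable $n$--manifold immersed in $\RR^{2n-\alpha(n)-1}$, a possibility raised in \cite{DW}. We have not tried to optimise the constant $2^{18}$.

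\section{Spin$^k$ structures: existence results}

Throughout, manifolds are smooth, $\ZZ_2=\ZZ/2$, and (co)homology has $\ZZ_2$ coefficients unless others are shown. A \emph{stable bundle} is a homotopy class of maps to $BO$, and it is \emph{spin} if $w_1=w_2=0$. We write $\nu_M$ for the stable normal bundle of $M$. If $M$ embeds in a spin manifold with normal bundle $E$, then stably
\begin{equation}\label{ES}
E=\nu_M+S, \qquad \text{where } S=TM+E \text{ is spin.}
\end{equation}

\begin{proposition}\label{upper}
For $n\geq2$ we have $s^+(n)\leq s(n)\leq n-\alpha(n)$ and $s^+(n)\leq s^+(n+1)$.
\end{proposition}

\begin{proof}
A closed $n$--manifold immerses in $\RR^{2n-\alpha(n)}$ \cite{Cohen}, and the total space of the normal bundle is parallelisable. If $M\times S^1$ is spin$^k$, then so is $M$, by restricting the bundle $E$.
\end{proof}

\begin{theorem}\label{spinh}
Every orientable manifold of dimension $\leq7$ is spin$^h$.
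\end{theorem}

\begin{proof}
By parts (1)--(3) of \cite[Theorem 1.4]{AM}, such a manifold $M$ is spin$^h$ provided that $W_5(M)=0$, i.e. provided that $w_4(M)$ has an integral lift. The fourth Wu class of an orientable manifold is $w_4+w_2^2$. It vanishes on closed manifolds of dimension $\leq 7$, and hence, by doubling, on every compact codimension zero submanifold of $M$. A mod 2 cohomology class is determined by its values on homology classes, and these have compact support. So $w_4(M)=w_2(M)^2$, and $p_1(M)$ is an integral lift.
\end{proof}

\section{An integrality obstruction}

In this section $n=4m+1$ with $m\geq1$, so that $n-\alpha(n)=4m-\alpha(m)$.

\begin{lemma}\label{denominator}
There are a closed simply connected $n$--manifold $M$ and a class $\xi\in KO(M\times S^7)$ such that $\ch(\xi\otimes\CC)$ is concentrated in the top degree and has integral $c/(2m)!$ with $c$ odd.
\end{lemma}

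\begin{proof}
Let $W=SU/SO$, the universal cover of $U/O\simeq\Omega^7(\ZZ\times BO)$. Complexification gives a map $W\to U$ which deloops $BO\to BU$. Let $u_{2i+1}\in H^{2i+1}(W;\ZZ)$ be the pullback of the primitive generator. A map $M\to W$ defines a class $\xi\in KO^{-7}(M)\subset KO(M\times S^7)$. The components of $\ch(\xi\otimes\CC)$ are the pullbacks of $\pm u_{2i+1}/i!$, multiplied by the generator of $H^7(S^7;\ZZ)$.

Recall that $H^*(W)$ is the quotient Hopf algebra $\ZZ_2[w_2,w_3,\dots]/(w_2^2,w_3^2,\dots)$ of $H^*(BSO)$, with $Sq^1w_{2a}=w_{2a+1}$ \cite{MT}. The class $u_{4i+1}$ is primitive. It is non-zero mod 2, as its cohomology suspension takes the value $t^{4i}$ on the line bundle over $\RP^\infty$, where $t$ generates $H^1(\RP^\infty)$. Primitives of odd degree inject into the indecomposables, so mod 2 it is the Newton class
$$\sum_{a+b=2i}w_{2a+1}w_{2b}=w_{2i}w_{2i+1}+Sq^1\Bigl(\sum_{a+b=2i,\ a<b}w_{2a}w_{2b}\Bigr).$$
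The $Sq^1$--cohomology of $W$ is exterior on the classes $w_{2i}w_{2i+1}$, which we have just represented by integral classes. Hence the Bockstein spectral sequence collapses, and $H^*(W;\ZZ_{(2)})$ modulo torsion is exterior on $u_5,u_9,\dots$. So there is $x\in H_n(W;\ZZ)$ which annihilates the decomposable rational classes and has $\langle u_n,x\rangle$ odd.

Let $W'$ be the homotopy fiber of $(u_5,\dots,u_{n-4})\colon W\to\prod_{0<i<m}K(\QQ,4i+1)$. It is simply connected and rationally $(n-1)$--connected. The map $W'\to W$ is a homology equivalence modulo every prime, so $H_*(W,W';\ZZ)$ is a rational vector space. As $x$ lifts to $W'$ rationally, it therefore lifts integrally. By Thom's theorem, an odd multiple of the lift is represented by a map from a closed oriented manifold $M$, which we make simply connected by surgery. The composite $M\to W$ gives the required $\xi$.
\end{proof}

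\begin{proposition}\label{small}
If $\alpha(m)\leq3$, the manifold $M$ of Lemma \ref{denominator} is not spin$^k$ for $k=4m-\alpha(m)-1$.
\end{proposition}

\begin{proof}
Suppose it is. Then so is $M\times S^7$, which has dimension $4m+8$. Let $\Delta$ be the complex spin representation of $Spin(k)$ if $k$ is odd, and a half-spin representation if $k$ is even. Although the spinor bundle and the bundle associated to $\Delta$ need not exist separately, their tensor product does. Consider its Dirac operator twisted by $\xi\otimes\CC$. Since $\ch(\xi\otimes \CC)$ lies in the top degree, only the constant terms of the other factors in the index formula contribute, and the index is $\pm c\dim\Delta/(2m)!$. The 2--adic valuation of $(2m)!$ is $2m-\alpha(m)$.

If $\alpha(m)=1$, then $k=4m-2$ and $\dim\Delta=2^{2m-2}$, so the index is not an integer.

If $\alpha(m)=2$, then $k=4m-3$ and $\dim\Delta=2^{2m-2}$. If $\alpha(m)=3$, then $k=4m-4$ and $\dim\Delta=2^{2m-3}$. In both cases the index is odd. However, $\Delta$ is quaternionic for $m$ even and real for $m$ odd, while the half-spinors in dimension $4m+8$ are real for $m$ even and quaternionic for $m$ odd \cite[Chapter I]{LM}. As $\xi$ is real, the kernel and cokernel are quaternionic, so the index is even. This is a contradiction.
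\end{proof}

\section{Manifolds with few spin bundles}

We write $Z^{(p)}$ for the $p$--skeleton of $Z$, and $\varphi(p)$ for the number of integers $0<i\leq p$ with $i\equiv0,1,2,4 \bmod 8$. We will use the following theorem of Stong \cite{Stong}; see also \cite{Hoek}.

\begin{theorem}\label{stong}\emph{(Stong)}
If a stable bundle is trivial on the $p$--skeleton, then $w_i=0$ for $0<i<2^{\varphi(p)}$.
\end{theorem}

Let $\Omega=\Omega^2S^3$ and let $X$ be its universal cover, so that $\Omega\simeq S^1\times X$. We take CW models with finite skeleta. Let $\gamma\colon\Omega\to BO$ be the double loop map extending the M\"obius bundle. We need three facts.

\begin{enumerate}
\item[(a)] The Thom class identifies the Thom spectrum $\Omega^\gamma$ with $H\ZZ_2$, and it identifies $X^\gamma$ with $H\ZZ$ after localising at 2 \cite{Mah, CMT}.
\item[(b)] There are stable maps $\pi_q\colon\Omega\to D_q$ giving a stable equivalence $\Omega\simeq\bigvee_{q\geq1}D_q$ \cite{Snaith}. Here $D_q$ is the Thom space of the permutation bundle over the space of unordered $q$--tuples of distinct points in the plane. It is equivalent to a finite complex with cells in dimensions $q,\dots,2q-1$, and $D_2\simeq\Sigma\RP^2$.
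\item[(c)] We have $H_*(\Omega)=\ZZ_2[x_1,x_2,\dots]$, where $x_i$ has degree $2^i-1$ and weight $2^{i-1}$, and the part of weight $q$ is $\widetilde H_*(D_q)$. The Bockstein kills $x_1$ and sends $x_{i+1}$ to $x_i^2$. The subalgebra $H_*(X)$ is generated by $x_1^2,x_2,x_3,\dots$ \cite{CLM}.
\end{enumerate}

In particular, the $\pi_q$ with $q$ even give a 2--local stable splitting of $X$. By (c), the Bockstein homology of $X$ vanishes in positive degrees. The Bockstein is also zero on $H_4(X)=\langle x_1^4\rangle$ and $H_8(X)=\langle x_1^8,x_1^2x_2^2\rangle$. Therefore
\begin{equation}\label{H48}
H^4(X;\ZZ_{(2)})=H^8(X;\ZZ_{(2)})=0.
\end{equation}

\begin{lemma}\label{bundles}
Let $B$ be $\Omega$ or $X$.
\begin{enumerate}
\item If $N\geq 2p$ and $T$ is a stable bundle over $B^{(N)}$, then some odd multiple of $T$ agrees on $B^{(p)}$ with a stable bundle over $B$.
\item Every spin stable bundle over $X$ has total Stiefel--Whitney class $1$.
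\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work with 2--local stable maps, and let $\iota_q\colon D_q\to B$ be the inclusions of the summands. For $q\leq p$, the map $\iota_q$ compresses into $B^{(N)}$. The wedge of the other summands is $p$--connected, so the inclusion $B^{(p)}\to B$ equals $\sum_{q\leq p}\iota_q\pi_q$. As $N>p$, this equality already holds in $B^{(N)}$. Pulling back $T$ and clearing odd denominators, we find an odd integer $l$ and classes $T_q\in\rKO(D_q)$ such that
\begin{equation}\label{sum}
lT=\sum_{q\leq p}\pi_q^*T_q\quad\text{on }B^{(p)}.
\end{equation}
The right hand side is defined over $B$.

(2) Let $T$ be a spin stable bundle over $X$. For $l$ odd, $w(lT)=w(T)^l$ equals $1$ up to a given degree if and only if $w(T)$ does. As $p$ is arbitrary, it suffices to show that each term of \eqref{sum} has $w=1$. Only even $q$ occur.

We first show that $w(T_q)=1$ on the space $D_q$. As $T$ is spin, $T_2$ is trivial on the bottom cell of $\Sigma\RP^2$, and hence trivial. For $q=4,6,8$, an odd multiple of $T_q$ is trivial on the 8--skeleton by \eqref{H48}. Since $\dim D_q<16=2^{\varphi(8)}$, Theorem \ref{stong} applies. For $q\geq10$, the bundle $T_q$ is trivial on the $(q-1)$--skeleton and $2q-1<2^{\varphi(q-1)}$, so the theorem applies again.

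Thus $T_q\colon D_q\to BO$ is zero on reduced homology. Now $\pi_q^*T_q$ factors through the infinite loop map $\Omega^\infty\Sigma^\infty D_q\to BO$ which extends $T_q$. The homology of $\Omega^\infty\Sigma^\infty D_q$ is generated by $\widetilde H_*(D_q)$ under products and Dyer--Lashof operations \cite{CLM}, so this map is also zero on reduced homology. Hence $w(\pi_q^*T_q)=1$.
\end{proof}

Fix $n$ and put $N=\lfloor n/2\rfloor$. Let $Y$ be a pointed connected CW complex with finite skeleta, and let $B$ be $\Omega$ or $X$. We call $Y$ \emph{admissible} (for $n$ and $B$) if there are a pointed subcomplex $Y_1$ and an integer $p\geq2$ such that
\begin{enumerate}
\item[(i)] either $Y=Y_1$, or $Y$ is equivalent relative to $Y_1$ to the mapping cone of a map into $Y_1$;
\item[(ii)] $2p\leq N$ and $n<2^{\varphi(p)}$;
\item[(iii)] the restriction $\rKO\bigl((B_+\wedge Y)^{(N)}\bigr)\to\rKO\bigl((B_+\wedge Y_1)^{(p)}\bigr)$ is zero.
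\end{enumerate}

\begin{proposition}\label{rigid}
Let $Y$ be admissible, let $M$ be a closed $n$--manifold, and let $(g,f)\colon M\to B\times Y$ be $N$--connected. For every spin stable bundle $S$ over $M$, there is a spin stable bundle $T'$ over $B$ such that
$$w(S)\,f^*y=g^*w(T')\,f^*y\qquad\text{for all } y\in\widetilde H^*(Y).$$
\end{proposition}

\begin{proof}
By (i), a fine triangulation of $M$ is a union of subcomplexes $U$ and $V$ such that $f|_U$ is homotopic to a map into $Y_1$ and $f|_V$ is null-homotopic. (If $Y=Y_1$, take $V$ empty.)

As $(g,f)$ is $N$--connected, the inclusion of $(B\times Y)^{(N)}$ lifts up to homotopy to a map $\sigma\colon(B\times Y)^{(N)}\to M$. Let $T$ be the restriction of $\sigma^*S$ to $B^{(N)}$. The difference between $\sigma^*S$ and the pullback of $T$ comes from $(B_+\wedge Y)^{(N)}$, so it vanishes on $(B\times Y_1)^{(p)}$ by (iii). By Lemma \ref{bundles}(1), there are an odd $l$ and a stable bundle $T'$ over $B$ with $lT=T'$ on $B^{(p)}$. In particular $T'$ is spin. Multiplying $l$ and $T'$ by an odd integer, we may assume that $l\equiv1\bmod 2^n$, so that $w(lS)=w(S)$.

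Homotope $(g,f)|_{U^{(p)}}$ to a map $\psi\colon U^{(p)}\to(B\times Y_1)^{(p)}$. Since $p<N$, the composite $\sigma\psi$ is homotopic to the inclusion of $U^{(p)}$ in $M$. Hence $lS-g^*T'$ is trivial on $U^{(p)}$. By Theorem \ref{stong} and (ii), the class $w(S)-g^*w(T')$ vanishes on $U$. As $f^*y$ vanishes on $V$, their product is zero.
\end{proof}

Manifolds as in the proposition are easy to find. The group $\pi_n(B^\gamma\wedge Y_+)$ is the bordism group of closed $n$--manifolds with a map $(g,f)\colon M\to B\times Y$ and an isomorphism $\nu_M\cong g^*\gamma$. By surgery below the middle dimension, every bordism class has a representative for which $(g,f)$ is $N$--connected \cite[Corollary 1]{Kreck}. By (a), we can arrange that $f_*[M]$ is any given class in $H_n(Y)$ if $B=\Omega$, and an odd multiple of any given class in $H_n(Y;\ZZ)$ if $B=X$.

Let $\chi$ be the antiautomorphism of the Steenrod algebra and let $u$ be the Thom class of $\gamma$. If $c\in H^*(B)$ and $cu=\theta u$ for a Steenrod operation $\theta$, then Wu's formula gives
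\begin{equation}\label{wu}
\langle g^*c\cdot f^*y,[M]\rangle=\langle\chi(\theta)y,f_*[M]\rangle.
\end{equation}
For $c=w_j(\gamma)$ we have $\theta=Sq^j$.

\begin{corollary}\label{criterion}
Let $Y$ be simply connected and admissible for $n$ and $X$. Suppose there are $y\in\widetilde H^{n-j}(Y)$ and $x\in H_n(Y;\ZZ)$ with $\langle\chi(Sq^j)y,x\rangle\neq0$. Then there is a closed simply connected $n$--manifold which is not spin$^k$ for any $k<j$.
\end{corollary}

\begin{proof}
Choose an $N$--connected $(g,f)\colon M\to X\times Y$ as above, representing an odd multiple of $x$. Then $M$ is simply connected. Let $E=\nu_M+S$ be as in \eqref{ES}. Proposition \ref{rigid} and Lemma \ref{bundles}(2) give $w(S)f^*y=f^*y$. So $w_j(E)f^*y=w_j(\nu_M)f^*y$, which is non-zero by \eqref{wu}. Hence $E$ has rank at least $j$.
\end{proof}

\section{Existence of manifolds which attain the bounds}

It remains to find admissible spaces. Let $G=\RP^\infty$, regarded as a topological abelian group. Let $L$ be the tautological line bundle, and put $\lambda=L-1$ and $t=w_1(L)$. Let $h\colon\Sigma G\wedge G\to\Sigma G$ be the Hopf construction of the multiplication, which we take to be cellular. Multiplication pulls $L$ back to $L\otimes L$. So with a suitable choice of sign, the stable map $h\colon G\wedge G\to G$ satisfies $h^*\lambda=\lambda\otimes\lambda$. Let $P$ be the mapping cone of the Hopf construction.

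\begin{lemma}\label{plane}
If $d$ is a positive multiple of $8$, the inclusion $\Sigma\RP^d\to P^{(2d+2)}$ becomes null-homotopic, as a map of $KO$--modules, after smashing with $KO$.
\end{lemma}

\begin{proof}
Put $q=2^{d/2}$. By \cite{Adams}, the groups $\rKO(\RP^d)$ and $\widetilde{KU}(\RP^d)$ are cyclic of order $q$, generated by $\lambda$ and its complexification, and $KU^1(\RP^d)=0$. So $\lambda$ lifts to a $KO$--module map from $KO\wedge\RP^d$ to the fiber of $q\colon KO\to KO$, and the lift induces an isomorphism on $KO$--module maps to $KU$ in all degrees. Both modules are finite, $KU$ is the cofiber of $\eta$ on $KO$, and $\eta$ is nilpotent. Hence the lift is an equivalence, and we have a cofiber sequence
\begin{equation}\label{moore}
\Sigma^{-1}KO\longrightarrow KO\wedge\RP^d\xrightarrow{\ \lambda\ }KO\xrightarrow{\ q\ }KO.
\end{equation}
Since $4\mid q$, multiplication by $q$ is null on the mod $q$ Moore spectrum, and so on $KO\wedge\RP^d$. Smashing \eqref{moore} with $\RP^d$, we see that $1\wedge\lambda\colon KO\wedge\RP^d\wedge\RP^d\to KO\wedge\RP^d$ has a section $\tau$.

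Compare $h\tau$ with the inclusion $i$, as maps $KO\wedge\RP^d\to KO\wedge\RP^{2d}$. We have $\lambda h\tau=(\lambda\otimes\lambda)\tau=\lambda=\lambda i$. By \eqref{moore} for $2d$, the difference $h\tau-i$ factors through a map $KO\wedge\RP^d\to\Sigma^{-1}KO$. By \eqref{moore} for $d$, any such map is a multiple of $\eta\lambda$. So $h\tau-i$ is the composite of $\lambda$ with an element of $\rKO_0(\RP^{2d})$.

This element dies in $\RP^{2d+1}$, because $\rKO_0(\RP^{2d+1})=0$. Indeed, the only contributions to the Atiyah--Hirzebruch spectral sequence are the groups $H_a(\RP^{2d+1};\ZZ_2)$ with $a\equiv6,7\bmod8$. They are all hit by $d^2$, as $Sq^2t^a=t^{a+2}\neq0$ for these $a$.

Thus the inclusion $KO\wedge\RP^d\to KO\wedge\RP^{2d+1}$ factors through $h$. The lemma follows, since $P^{(2d+2)}$ contains $\Sigma\RP^{2d+1}$ and the cone on $\Sigma\RP^d\wedge\RP^d$.
\end{proof}

\begin{theorem}\label{main}
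For $n=4m+1\geq5$, there is a closed simply connected $n$--manifold which is not spin$^k$ for any $k<n-\alpha(n)$.
\end{theorem}

\begin{proof}
Put $r=\alpha(m)$ and $j=n-\alpha(n)=n-r-1$. By Proposition \ref{small} we may assume that $r\geq4$, so $n\geq61$. Let $P'$ be the mapping cone of the map $(\Sigma G\wedge G)\vee\Sigma G\to\Sigma G$ given by $h$ on the first summand and by the degree two map on the second. It contains both $P$ and $\RP^2\wedge G$. Put
$$Y=P'\wedge G^{\wedge(r-1)},\qquad Y_1=\Sigma G\wedge G^{\wedge(r-1)}.$$

We first check that $Y$ is admissible for $n$ and $X$. Condition (i) is clear. Let $a\geq1$ be least with $n<2^{4a+3}$, and put $p=8a+4$, so that $\varphi(p)=4a+3$. We have $N\geq24a+4$, since $N\geq30$ if $a=1$ and $N\geq2^{4a-2}$ if $a\geq2$. This gives (ii).

For (iii), let $Z=X_+\wedge G^{\wedge(r-1)}$. Apart from the base point, its cells have dimension at least 3. So the $p$--skeleton of $X_+\wedge Y_1=\Sigma G\wedge Z$ lies in $\Sigma\RP^{8a}\wedge Z^{(8a+2)}$. By Lemma \ref{plane}, the inclusion of this complex in $P^{(16a+2)}\wedge Z^{(8a+2)}$ is zero on $\rKO$. The latter complex has dimension at most $24a+4\leq N$, so (iii) holds.

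The generator of $H^2(\Sigma G)$ extends over $P'$. Let $y\in H^{r+1}(Y)$ be the product of the extension with the classes $t$ of the other factors. Its restriction to $\RP^2\wedge G^{\wedge r}\subset Y$ is $t_0t_1\cdots t_r$, where $t_0^3=0$, and
$$\chi(Sq)(t_0t_1\cdots t_r)=(t_0+t_0^2)\prod_{i=1}^r(t_i+t_i^2+t_i^4+\cdots).$$
Since $\alpha(4m-1)>r$, the product over $i$ has no terms of degree $4m-1$. Write $4m=2^{a_1}+\dots+2^{a_r}$. The part of the product in degree $4m$ is the sum $z$ of the monomials obtained from $t_1^{2^{a_1}}\cdots t_r^{2^{a_r}}$ by permuting the variables, and this is a non-zero square. So $\chi(Sq^j)y$ restricts to $t_0z$, and $Sq^1(t_0z)=t_0^2z\neq0$.

Choose a class in $H_{n+1}(Y)$ on which $Sq^1\chi(Sq^j)y$ is non-zero, and let $x\in H_n(Y;\ZZ)$ be its integral Bockstein. Then $\langle\chi(Sq^j)y,x\rangle\neq0$, and Corollary \ref{criterion} applies.
\end{proof}

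Together with Proposition \ref{upper}, this proves Theorem \ref{A}.

\begin{corollary}\label{twothree}
If $n\equiv2,3\bmod4$, then $s^+(n)\geq n-\alpha(n)-1$.
\end{corollary}

\begin{proof}
For $n=4m+2$ or $4m+3$ we have $n-\alpha(n)-1=4m-\alpha(m)$. For $m\geq1$ this equals $s^+(4m+1)$, and $s^+$ is non-decreasing.
\end{proof}

\subsection*{Dimensions divisible by four}

Here we take $Y=K(\ZZ_2,e)$. Let $\beta\in\pi_8(ko)$ and $v\in\pi_2(ku)$ be the Bott classes. Say that a pointed space $C$ has \emph{exponent} $\leq a$ if $\beta^a$ annihilates $\pi_*(ko\wedge C\wedge Z)$ for every spectrum $Z$. Such a bound is preserved by wedges and by smashing with any space, and bounds add in cofiber sequences.

Let $B_s$ be the $s$th stage of the bar construction $BG=K(\ZZ_2,2)$, so that $B_s/B_{s-1}=\Sigma^sG^{\wedge s}$.

\begin{lemma}\label{layers}
For $b\geq1$, the space $C_b=B_{2b}/B_{2b-2}$ has exponent $\leq9$.
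\end{lemma}

\begin{proof}
Up to suspension, $C_b$ is the cofiber of the stable map $\delta\colon G^{\wedge2b}\to G^{\wedge(2b-1)}$ which induces the first differential of the bar spectral sequence. The group $\widetilde{KU}{}^0(G^{\wedge s})$ is free of rank one over the 2--adic integers, generated by the complexification of $\lambda^{\otimes s}$, and $KU^1(G^{\wedge s})=0$. Since $h^*\lambda=\lambda\otimes\lambda$, we have
$$\delta^*\lambda^{\otimes(2b-1)}=\pm\sum_{i=1}^{2b-1}(-1)^i\lambda^{\otimes2b}=\mp\lambda^{\otimes2b}.$$
So $\delta$ is an isomorphism on $KU$--cohomology. By the universal coefficient theorem, it is also one on $KU$--homology.

By Ossa's theorem \cite{Ossa, JW}, $ku\wedge G\wedge G$ is the sum of $\Sigma^2ku\wedge G$ and suspensions of $H\ZZ_2$. The equivalence is one of $ku$--modules, as its components are given by the $ku$--Euler class of $L\otimes\CC$ and by mod 2 cohomology classes. By iteration, the reduced $ku$--homology of $G^{\wedge s}$ is the sum of a module killed by $v$ and a $v$--torsion-free module. The latter is cyclic of order $2^{i-s+1}$ in degree $2i-1$ for $i\geq s$, and is zero in all other degrees.

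As $\delta_*$ is an isomorphism after inverting $v$, its kernel is killed by $v$, and it is injective modulo $v$--torsion. Comparing orders, its image modulo $v$--torsion equals the image of $v$. So its cokernel is killed by $v^2$, and $v^3$ kills $\pi_*(ku\wedge C_b)$.

The ring $\ZZ[v]$ has global dimension two. By the K\"unneth spectral sequence \cite[Theorem IV.4.1]{EKMM}, $v^9$ therefore kills $\pi_*(ku\wedge C_b\wedge Z)$ for every $Z$. Now $ku$ is the cofiber of $\eta$ on $ko$, and $\beta$ maps to $v^4$. So $\beta^3$ carries every element of $\pi_*(ko\wedge C_b\wedge Z)$ to a multiple of $\eta$. Since $\eta^3=0$ in $\pi_*(ko)$, the lemma follows.
\end{proof}

\begin{lemma}\label{approx}
For $e\geq2$ and $p\geq1$, there is a $p$--connected map $Y'\to K(\ZZ_2,e)$ where $Y'$ has exponent $\leq9p(p+1)$.
\end{lemma}

\begin{proof}
The space $BG$ is a topological abelian group in which $B_s+B_{s'}\subset B_{s+s'}$ \cite{Milgram}. For a finite set $I$, let $F_b(I)\subset(BG)^I$ be the union of the products $\prod_{i\in I}B_{2b_i}$ with $\sum b_i\leq b$. Then $F_0(I)$ is a point. For $b\geq1$, the quotient $F_b(I)/F_{b-1}(I)$ is a wedge of smash products of the spaces in Lemma \ref{layers}. Hence $F_p(I)$ has exponent $\leq9p$. It also contains the $p$--skeleton of $(BG)^I$.

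Take a finite pointed simplicial model of $S^{e-2}$, and let $I_s$ be its set of $s$--simplices other than the base point. The simplicial abelian group $s\mapsto(BG)^{I_s}$ has realisation $K(\ZZ_2,e)$. Its structure maps add coordinates, delete them, or insert zeros, so they preserve $F_p$. Let $Y'$ be the $p$th stage of the pointed fat realisation of $s\mapsto F_p(I_s)$. The map $Y'\to K(\ZZ_2,e)$ is $p$--connected, and $Y'$ has a filtration with quotients $\Sigma^sF_p(I_s)$ for $0\leq s\leq p$.
\end{proof}

\begin{proposition}\label{EM}
If $n\geq2^{18}$ and $e\geq2$, then $Y=K(\ZZ_2,e)$ is admissible for $n$, for both $B=\Omega$ and $B=X$.
\end{proposition}

\begin{proof}
Take $Y_1=Y$. Let $b\geq5$ be least with $n<16^b$, and put $p=8b$ and $a=9p(p+1)$. Then $\varphi(p)=4b$. We also have $N>p+8a$: for $b=5$, $p+8a=118120<2^{17}$, and for $b\geq6$, $p+8a<2^{4b-5}\leq N$. This gives (ii).

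Let $A=(B_+\wedge Y)^{(p)}$, a finite complex with Spanier--Whitehead dual $DA$. By Lemma \ref{approx}, the inclusion $A\to B_+\wedge Y$ factors through $B_+\wedge Y'$. So its class in $\pi_0(ko\wedge DA\wedge B_+\wedge Y)$ is killed by $\beta^a$. In other words, the resulting map $\Sigma^{8a}A\to ko\wedge B_+\wedge Y$ is null. Its source has dimension less than $N$, so it is already null as a map to $ko\wedge(B_+\wedge Y)^{(N)}$. Inverting $\beta$, we see that the inclusion $A\to(B_+\wedge Y)^{(N)}$ is null after smashing with $KO$. This gives (iii).
\end{proof}

\begin{theorem}\label{four}
If $n\geq2^{18}$ is a multiple of four, there is a closed simply connected $n$--manifold which is not spin$^k$ for any $k<n-\alpha(n)-1$.
\end{theorem}

\begin{proof}
Put $e=\alpha(n)+1$ and $j=n-e$, and let $y$ be the fundamental class of $Y=K(\ZZ_2,e)$. By \cite[Theorem 1.1]{DW}, there is a closed oriented $n$--manifold $M_0$ with $w_j(\nu_{M_0})\neq0$. By Poincar\'e duality, there is a map $f\colon M_0\to Y$ with $w_j(\nu_{M_0})f^*y\neq0$. By Wu's formula, $x=f_*[M_0]$ satisfies $\langle\chi(Sq^j)y,x\rangle\neq0$. Now apply Proposition \ref{EM} and Corollary \ref{criterion}.
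\end{proof}

This completes the proof of Theorem \ref{B}. For the remaining multiples of four, Theorem \ref{A} still gives $s^+(n)\geq(n-3)-\alpha(n-3)$.

\section{Non-orientable manifolds}

Using $\Omega$ in place of $X$, we gain one more dimension.

\begin{theorem}\label{nonor}
If $n\geq2^{18}$ is a multiple of four and not a power of two, then $s(n)=n-\alpha(n)$.
\end{theorem}

\begin{proof}
Put $e=\alpha(n)\geq2$ and $j=n-e$, and let $y$ be the fundamental class of $Y=K(\ZZ_2,e)$. The module generated by $y$ over the Steenrod algebra embeds in $H^*(G^e)$ by $y\mapsto t_1\cdots t_e$. Its image lies in the span of the monomials $t_1^{2^{a_1}}\cdots t_e^{2^{a_e}}$, and $\chi(Sq)y$ maps to the sum of all of them. So $\chi(Sq^j)y\neq0$. On the other hand, the module vanishes in degree $n-1$, because $\alpha(n-1)>e$.

Choose $x\in H_n(Y)$ with $\langle\chi(Sq^j)y,x\rangle=1$. As in section 4, represent it by an $N$--connected map $(g,f)\colon M\to\Omega\times Y$ with $\nu_M\cong g^*\gamma$. Suppose that $M$ embeds in a spin manifold with normal bundle $E=\nu_M+S$. By Propositions \ref{EM} and \ref{rigid}, there is a spin stable bundle $T'$ over $\Omega$ such that
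$$w_j(E)f^*y=g^*\bigl(w_j(\gamma)+c\bigr)f^*y,\qquad\text{where } c=w_j(\gamma+T')-w_j(\gamma).$$
By Lemma \ref{bundles}(2), the class $c$ restricts to zero on $X$. By (a), we therefore have $cu=\theta Sq^1u$ for some Steenrod operation $\theta$ of degree $j-1$. Then \eqref{wu} gives
$$\langle w_j(E)f^*y,[M]\rangle=\langle\chi(Sq^j)y,x\rangle+\langle Sq^1\chi(\theta)y,x\rangle=1,$$
since $\chi(\theta)y$ has degree $n-1$ and so vanishes. Hence $E$ has rank at least $n-\alpha(n)$. The reverse inequality is Proposition \ref{upper}.
\end{proof}

\end{document}
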